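\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}
\usepackage{hyperref}

\title[Laplacians of holomorphic $L^p$-type]{Laplacians of holomorphic $L^p$-type on exponential Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Cv}{\mathrm{Cv}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
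\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Ludwig and M\"uller conjectured that an exponential solvable Lie group carries a sub-Laplacian of holomorphic $L^1$-type exactly when it has a closed coadjoint orbit satisfying Boidol's condition. We prove that this is sufficient but not necessary: it is enough that the orbit stay away from the origin, and the conclusion then holds on $L^p$ for all $p \neq 2$. In particular, the Iwasawa group of any simple Lie group of real rank at least three has a Laplacian of holomorphic $L^p$-type, as well as one with a smooth functional calculus.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Lap$ be the positive Laplace operator on $\R^n$. If $F$ is smooth and compactly supported, then $F(\Lap)$ is convolution with a Schwartz function, and so it is bounded on $L^p(\R^n)$ for all $p$. Finitely many derivatives of $F$ suffice, and this remains true for sub-Laplacians on Lie groups of polynomial growth \cite{Alex}. There the main question is how many derivatives are needed (see \cite{MM,Thr}). On groups of exponential growth, no amount of smoothness need be enough.

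We consider \emph{exponential} Lie groups $G$, that is, those for which $\exp : \g \to G$ is a diffeomorphism. Such groups are solvable. We fix a left Haar measure and let $\g$ act on functions through the left regular representation. If $X_1,\dots,X_k$ generate the Lie algebra $\g$, then
\[
\Lap = -(X_1^2 + \dots + X_k^2)
\]
is called a \emph{sub-Laplacian}; it is a \emph{Laplacian} if they span $\g$. The operator $\Lap$ is self-adjoint on $L^2(G)$, with spectrum $[0,\infty)$, and is determined by the seminorm
\begin{equation}\label{eq:seminorm}
|\xi| = \bigl(\xi(X_1)^2 + \dots + \xi(X_k)^2\bigr)^{1/2} \qquad\forall \xi \in \g^*.
\end{equation}
Thus the Laplacians form an open cone in the space of quadratic forms on $\g^*$.

Let $p \in [1,\infty)$. A function $F \in C_0([0,\infty))$ is an \emph{$L^p$ multiplier} if $F(\Lap)$ is bounded on $L^p(G)$. One says that $\Lap$ is of \emph{holomorphic $L^p$-type} if there is an open disc, centred on $(0,\infty)$, to which every $L^p$ multiplier extends holomorphically. Christ and M\"uller \cite{CM} found the first solvable group where this happens. In the opposite direction, Hebisch \cite{Heb} and Cowling, Giulini, Hulanicki and Mauceri \cite{CGHM} showed that the Iwasawa group $AN$ of a semisimple Lie group has a distinguished Laplacian for which all functions in $C_c^\infty((0,\infty))$ are $L^p$ multipliers.

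Holomorphic type can occur only if $L^1(G)$ is not \emph{symmetric}, that is, only if some self-adjoint element of $L^1(G)$ has nonreal spectrum. This can be read off from the Lie algebra. For $\ell \in \g^*$, let $\Omega(\ell)$ be its coadjoint orbit and $\g(\ell)$ its stabiliser in $\g$. Put $\Lie{m} = \g(\ell) + [\g,\g]$, and let $\Lie{m}^\infty$ be the smallest term of the descending central series of $\Lie{m}$. After \cite{Boi}, we call $\ell$ a \emph{Boidol point} if it does not vanish on $\Lie{m}^\infty$.

\begin{theorem}[Poguntke \cite{Pog}]\label{thm:poguntke}
Let $G$ be an exponential Lie group. Then $L^1(G)$ is symmetric if and only if $\g^*$ contains no Boidol point.
\end{theorem}

The Iwasawa groups of simple Lie groups of higher rank have Boidol points, so the presence of such a point does not force a given Laplacian to be of holomorphic type. What appeared to make the difference is that, in those groups, the orbits of Boidol points are not closed. Ludwig and M\"uller \cite{LM} conjectured that \emph{sub-Laplacians of holomorphic $L^1$-type occur on $G$ if and only if some Boidol point has a closed orbit}. The best result in this direction known to us is the following; see \cite{LMS} for groups that are not solvable.

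\begin{theorem}[Hebisch, Ludwig and M\"uller \cite{HLM}]\label{thm:HLM}
Let $G$ be an exponential Lie group with a Boidol point $\ell$ such that the restriction of $\Omega(\ell)$ to the nilradical of $\g$ is closed. Then every sub-Laplacian on $G$ is of holomorphic $L^p$-type for all $p \neq 2$.
\end{theorem}

This hypothesis is strictly stronger than closedness of $\Omega(\ell)$ \cite{HLM}. Our main result produces Laplacians of holomorphic type under a hypothesis that is much weaker than closedness.

\begin{theorem}\label{thm:main}
Let $G$ be an exponential Lie group and $\ell$ be a Boidol point.
\begin{enumerate}[label=(\roman*)]
\item\label{en:open} If $0 \notin \overline{\Omega(\ell)}$, then there is a nonempty open set of Laplacians on $G$ that are of holomorphic $L^p$-type for all $p \neq 2$.
\item\label{en:generic} If $\Omega(\ell)$ is closed, then all Laplacians on $G$ outside a closed set of measure zero have this property.
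\end{enumerate}
\end{theorem}

Part \ref{en:generic} shows that the condition of Ludwig and M\"uller is sufficient. Part \ref{en:open} shows that it is not necessary. Indeed, after multiplying the group by $\R$, one finds that symmetry is the only obstruction.

\begin{theorem}\label{thm:product}
For an exponential Lie group $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{en:nonsym} $L^1(G)$ is not symmetric;
\item\label{en:allp} some Laplacian on $G \times \R$ is of holomorphic $L^p$-type for all $p \neq 2$;
\item\label{en:somep} some sub-Laplacian on $G \times \R$ is of holomorphic $L^p$-type for some $p$.
\end{enumerate}
\end{theorem}

The conjecture fails even for the Iwasawa groups themselves.

\begin{theorem}\label{thm:iwasawa}
Let $G = AN$ be the Iwasawa group of a simple Lie group of real rank at least $3$. No Boidol point of $G$ has a closed orbit, but there is a nonempty open set of Laplacians on $G$ that are of holomorphic $L^p$-type for all $p \neq 2$.
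\end{theorem}

Together with \cite{CGHM}, this shows that holomorphic type depends on the Laplacian and not only on the group, a possibility that was left open in \cite{LM}. We do not obtain a full classification of the groups on which holomorphic type occurs; the remaining cases are described in Remark \ref{rem:open}.

One step of the proof is a blow-up like that in the work of Cowling, Martini, M\"uller and Parcet on the Hausdorff--Young inequality \cite{CMMP}. They bound a spectral quantity on $G$ by its counterpart on the abelian group $\g$, by transplanting test functions through the exponential map and blowing up at the identity (see also \cite{KST}). Their blow-up takes place in the regular representation, and its limit involves the whole of $\g^*$. We blow up inside the irreducible representations $\pi_{R\xi}$ instead, and the limit then involves a single orbit:
\begin{equation}\label{eq:limit}
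\lim_{R \to \infty} R^{-2} \inf \spec \pi_{R\xi}(\Lap) = \inf_{\zeta \in \Omega(\xi)} |\zeta|^2 .
\end{equation}
In \cite{LM,HLM}, closedness of the orbit serves to make the spectrum of $\pi_\ell(\Lap)$ discrete. However one isolated eigenvalue is all that is needed. By \eqref{eq:limit}, such an eigenvalue appears at high frequency whenever the orbit is nearer to the origin than its boundary is, and this can be arranged by the choice of the norm \eqref{eq:seminorm}.

\subsection*{Plan of the paper}
In Section \ref{s:induced} we show that a single nonconstant isolated eigenvalue forces holomorphic type. Section \ref{s:bottom} contains the blow-up, and turns this into a geometric criterion. The criterion is easiest to check on $G \times \R$, so we prove Theorem \ref{thm:product} first, in Section \ref{s:product}. Theorem \ref{thm:main} is proved in Section \ref{s:general} and Theorem \ref{thm:iwasawa} in Section \ref{s:iwasawa}.

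\section{\texorpdfstring{$L^p$}{Lp} multipliers and induced representations}\label{s:induced}

From now on $G$ is exponential. We use the following facts from the orbit method \cite{Ber,LL}.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Each orbit $\Omega$ is a locally closed embedded submanifold of $\g^*$, whose tangent space at $\xi$ is $\g(\xi)^\perp$. In particular, $\partial\Omega := \overline\Omega \setminus \Omega$ is closed.
\item\label{O2} Each $\xi \in \g^*$ has a \emph{Pukanszky polarisation}: a subalgebra $\Lie{p}$ which is a maximal isotropic subspace for $\xi([\cdot,\cdot])$ and satisfies $\xi + \Lie{p}^\perp \subseteq \Omega(\xi)$. The representation $\pi_\xi$ induced from the character $\exp Y \mapsto e^{i\xi(Y)}$ of $\exp\Lie{p}$ is irreducible, and its class depends only on $\Omega(\xi)$.
\item\label{O3} The group $G$ is of type I, and $\Omega(\xi) \mapsto \pi_\xi$ is a homeomorphism from $\g^*/G$ onto the unitary dual of $G$. This last assertion is the theorem of Leptin and Ludwig \cite{LL}.
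\end{enumerate}
We identify a form $\nu \in [\g,\g]^\perp$ with the corresponding homomorphism $G \to \R$. For $R > 0$ and $\tau \in \R$, the forms $\xi$ and $R\xi + \tau\nu$ have the same Pukanszky polarisations, and
\begin{equation}\label{eq:twist}
\Omega(R\xi + \tau\nu) = R\,\Omega(\xi) + \tau\nu, \qquad \pi_{\xi+\tau\nu} \cong e^{i\tau\nu}\pi_\xi .
\end{equation}

For a unitary representation $\pi$, let $\pi(\Lap)$ be the closure of $-\sum_j d\pi(X_j)^2$ on the smooth vectors. It is self-adjoint, and $e^{-t\pi(\Lap)} = \pi(h_t)$, where the heat kernel $h_t \in L^1 \cap L^2(G)$ is a probability density \cite{Rob}. Any dense $G$-invariant space of smooth vectors is a core for $\pi(\Lap)$ \cite{Pou}.

The scheme of this section, namely analytic continuation to representations on $L^q$ spaces followed by transference and perturbation theory, is that of \cite{CM,LM,HLM}. We give full proofs, because the compactness used there is not available to us. We start with a convenient form of Boidol's condition.

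\begin{lemma}\label{lem:boidol}
A form $\ell$ is a Boidol point if and only if there is $B \in \g(\ell)$ such that $\ad B$ is not nilpotent on $\g/\g(\ell)$.
\end{lemma}
\begin{proof}
For $B \in \g(\ell)$, let $\g = \g_0 \oplus \g_1$ be the Fitting decomposition, so that $\ad B$ is nilpotent on $\g_0$ and invertible on $\g_1$. Then $\ad B$ is nilpotent on $\g/\g(\ell)$ if and only if $\g_1 \subseteq \g(\ell)$. Since $\g_1 = [B,\g_1]$, the space $\g_1$ is contained in $\Lie{m}^\infty$, which is an ideal of $\g$. Hence, if $\g_1 \not\subseteq \g(\ell)$, then $\ell$ does not vanish on $[\g_1,\g] \subseteq \Lie{m}^\infty$.

Conversely, suppose that $\g_1 \subseteq \g(\ell)$ for every $B \in \g(\ell)$. The roots of $\g$ vanish on $[\g,\g]$, so we may choose $B \in \g(\ell)$ such that every root vanishing at $B$ vanishes on $\Lie{m}$. As $[\g_0,\g_1] \subseteq \g_1$, the space $\Lie{i} = \g_1 + [\g_1,\g_1]$ is an ideal. The form $\ell$ vanishes on $\g_1 = [B,\g_1]$ and on $[\g_1,\g_1]$. The roots of $\g/\Lie{i}$ vanish at $B$, hence on $\Lie{m}$, so $\Lie{m}/\Lie{i}$ is nilpotent. Thus $\Lie{m}^\infty \subseteq \Lie{i} \subseteq \ker\ell$.
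\end{proof}

We say that $\nu \in [\g,\g]^\perp$ is \emph{admissible} for $\ell$ if it does not vanish on $\g(\ell)$ and there is a subalgebra $\Lie{h}$, containing a Pukanszky polarisation at $\ell$, such that
\begin{equation}\label{eq:admissible}
\nu(Y) = \trace \ad_{\g/\Lie{h}} Y \qquad\forall Y \in \Lie{h}.
\end{equation}
In that case $\nu$ is admissible for $R\ell$ too, for all $R>0$.

\begin{lemma}\label{lem:admissible}
If $\ell$ and $B$ are as in Lemma \ref{lem:boidol}, then there is an admissible form $\nu$ for $\ell$ such that $\nu(B) \neq 0$.
\end{lemma}
\begin{proof}
Let $\Lie{p}$ be a Pukanszky polarisation at $\ell$; it contains $\g(\ell)$. The $\ad B$-invariant form $\ell([\cdot,\cdot])$ puts $\g/\Lie{p}$ and $\Lie{p}/\g(\ell)$ in duality, so $\ad B$ has a nonzero eigenvalue on $\g/\Lie{p}$.

Take a maximal chain of ideals $0 = \Lie{a}_0 \subset \dots \subset \Lie{a}_r = \g$, and consider the subalgebras $\Lie{h}_j = \Lie{p} + \Lie{a}_j$. For some $j$, $\ad B$ has a nonzero eigenvalue on $\Lie{h}_j/\Lie{h}_{j-1}$. This space is a quotient of $\Lie{a}_j/\Lie{a}_{j-1}$, on which all eigenvalues of $\ad B$ have the same real part. As $G$ is exponential, $\ad B$ has no nonzero purely imaginary eigenvalue. So its trace on $\Lie{h}_j/\Lie{h}_{j-1}$ is nonzero, and $\trace\ad_{\g/\Lie{h}} B \neq 0$ for $\Lie{h} = \Lie{h}_j$ or $\Lie{h} = \Lie{h}_{j-1}$.

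Finally, $\ad Y$ is nilpotent when $Y \in [\g,\g]$. Hence the right-hand side of \eqref{eq:admissible} vanishes on $\Lie{h} \cap [\g,\g]$, and it extends to an element of $[\g,\g]^\perp$.
\end{proof}

Let $\nu$ be admissible for $\ell$, and put $M = G/\exp\Lie{h}$. By \eqref{eq:admissible}, $M$ has a smooth measure which is multiplied by $e^{\nu(g)}$ under translation by $g \in G$. By induction in stages, $\pi_\ell$ may be realised on $L^2(M;\Hilb)$, for a Hilbert space $\Hilb$, in the form
\[
\pi_\ell(g)\phi(x) = e^{-\nu(g)/2} \, c(g,x) \, \phi(g^{-1}x),
\]
where $c(g,x)$ is unitary on $\Hilb$. The same formula makes sense on $L^q(M;\Hilb)$. If we set $\pi^z(g) = e^{iz\nu(g)}\pi_\ell(g)$ for $z \in \C$, then
\begin{equation}\label{eq:isometry}
\|\pi^z(g)\phi\|_q = e^{(1/q - 1/2 - \im z)\nu(g)} \|\phi\|_q .
\end{equation}
In particular, $\pi^z$ acts isometrically on $L^q(M;\Hilb)$ when $\im z = 1/q - 1/2$.

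The next lemma is the transference principle of Herz \cite{Herz} and of Coifman and Weiss \cite{CW}. We write $\|f\|_{\Cv^q}$ for the norm of left convolution by $f$ on $L^q(G)$. Since $G$ is amenable, there are compact sets $K_n$ of positive measure such that the compactly supported functions $u_n(g) = |gK_n \cap K_n|/|K_n|$ tend to $1$ locally uniformly.

\begin{lemma}\label{lem:transference}
Let $q \in (1,\infty)$ and $\im z = 1/q-1/2$. For all $f \in L^1_{\mathrm{loc}}(G)$ and all $n$,
\[
\|\pi^z(u_n f)\|_{q \to q} \leq \|f\|_{\Cv^q}.
\]
\end{lemma}
\begin{proof}
Given $\phi \in L^q(M;\Hilb)$ and $\psi \in L^{q'}(M;\Hilb)$, define $\Phi(y) = \pi^z(y^{-1})\phi$ and $\Psi(y) = \pi^z(y)^*\psi$ for $y \in K_n$, and $\Phi(y) = \Psi(y) = 0$ otherwise. Then
\[
\langle \pi^z(u_n f)\phi,\psi\rangle = \frac{1}{|K_n|}\int_G \langle f * \Phi(y), \Psi(y)\rangle \,dy .
\]
By Fubini's theorem and the Marcinkiewicz--Zygmund theorem, convolution by $f$ has norm $\|f\|_{\Cv^q}$ on $L^q(G;L^q(M;\Hilb))$. Moreover $\|\Phi\|_q \|\Psi\|_{q'} = |K_n| \|\phi\|_q\|\psi\|_{q'}$ by \eqref{eq:isometry}.
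\end{proof}

\begin{proposition}\label{prop:eigenvalue}
Let $\Lap$ be a sub-Laplacian and $\nu$ be admissible for $\ell$. Suppose that $E$ is a nonconstant continuous function on an interval $I$, and that $E(\tau)$ is an isolated eigenvalue of finite multiplicity of $\pi_{\ell+\tau\nu}(\Lap)$ for all $\tau \in I$. Then $\Lap$ is of holomorphic $L^p$-type for all $p \neq 2$.
\end{proposition}
\begin{proof}
The image of the measure $h_1(g)\,dg$ under $\nu$ is a gaussian. So, by \eqref{eq:isometry}, $S(z) = \pi^z(h_1)$ is an entire family of bounded operators on $L^q(M;\Hilb)$, for each $q \in (1,\infty)$. For real $\tau$, it is self-adjoint on $L^2(M;\Hilb)$, with $0 \leq S(\tau) \leq 1$, and $\mu(\tau) = e^{-E(\tau)}$ is an isolated eigenvalue of finite multiplicity.

By Rellich's theorem \cite[Section VII.3.1]{Kato}, near any $\tau_* \in I$ the spectrum of $S(\tau)$ close to $\mu(\tau_*)$ is given by finitely many distinct analytic functions of $\tau$. These meet only at isolated points. As $\mu$ is continuous and not constant, there is an interior point $\tau_0$ of $I$ near which $\mu$ is one of these functions and meets none of the others, and where $\mu'(\tau_0) \neq 0$. Let $P(z)$ be the Riesz projection of $S(z)$ on $L^2(M;\Hilb)$ for a small circle about $\mu(\tau_0)$. On a disc $D$ centred at $\tau_0$, both $\mu$ and $P$ are holomorphic, and
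\[
S(z)P(z) = \mu(z)P(z),
\]
because this holds for real $z$. We shall shrink $D$ several times, always independently of the multiplier.

We first show that $P(z)$ is bounded on $L^q$ for $q$ near $2$. Put
\[
Q(z) = 1 - (S(z)-\mu(z))^2 .
\]
Then $Q$ commutes with $P$ and $QP = P$. By the spectral theorem, $\|Q(1-P)\|_{2\to2} < 1$ at $\tau_0$, so we may assume that $\|Q(1-P)\|_{2\to2} \leq \theta < 1$ on $D$. Thus $Q^j \to P$ on $L^2$. Moreover, uniformly on $D$,
\[
\|Q^{j+1}-Q^j\|_{2\to2} \leq C\theta^j, \qquad \|Q^{j+1}-Q^j\|_{q \to q} \leq C^{j+1} \quad (q = 4/3, 4).
\]
By interpolation, there is $\beta>0$ such that $\sum_j \|Q^{j+1}-Q^j\|_{q\to q}$ is bounded for $|1/q-1/2| \leq \beta$ and $z \in D$. Hence
\begin{equation}\label{eq:projection}
\|P(z)\|_{q\to q} \leq C \qquad\text{when } z \in D \text{ and } |1/q-1/2| \leq \beta.
\end{equation}

Fix $p \neq 2$, and a bounded compactly supported $\phi : M \to \Hilb$ with $P(\tau_0)\phi \neq 0$. We may assume that the radius of $D$ is less than $\min\{\beta,|1/p-1/2|\}$, that $\mu(z)$ and $\langle P(z)\phi,\phi\rangle$ do not vanish on $D$, and that $E = -\log\mu$ is injective on $D$.

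Now let $F$ be an $L^p$ multiplier. Since $\Lap$ is real and self-adjoint, $F(\Lap)$ is its own transpose, so it is uniformly bounded on $L^q(G)$ for $q$ between $p$ and $p'$. The function $f = F(\Lap)h_1 \in L^2(G)$ is the convolution kernel of $F(\Lap)e^{-\Lap}$. Consider the functions
\[
H_n(z) = \langle \pi^z(u_n f) P(z)\phi,\phi\rangle,
\]
which are holomorphic on $D$ because $u_n f$ is integrable and compactly supported. Given $z \in D$, define $q$ by $\im z = 1/q-1/2$. By Lemma \ref{lem:transference} and \eqref{eq:projection},
\[
|H_n(z)| \leq C \|f\|_{\Cv^q} \|\phi\|_q \|\phi\|_{q'},
\]
so the $H_n$ are uniformly bounded on $D$.

For real $\tau$, we claim that $\pi^\tau(u_n f) \to F(\pi^\tau(\Lap)) \, S(\tau)$ in operator norm on $L^2$. This is clear if $F$ is a linear combination of the functions $\lambda \mapsto e^{-j\lambda}$, $j \geq 1$, for then $f \in L^1(G)$ and $u_n f \to f$ in $L^1(G)$. Such functions are dense in $C_0([0,\infty))$, and Lemma \ref{lem:transference} with $q=2$ controls the error of approximation uniformly in $n$. This proves the claim. Consequently
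\[
\lim_{n\to\infty} H_n(\tau) = F(E(\tau)) \, \mu(\tau) \, \langle P(\tau)\phi,\phi\rangle \qquad\forall \tau \in D \cap \R .
\]
By Vitali's theorem, $F \circ E$ extends holomorphically to $D$. Since $E$ is injective on $D$ and real on $D \cap \R$, it is real only there. So $F$ extends holomorphically to $E(D)$, which is a neighbourhood of $E(\tau_0)$. Finally, $E(\tau_0) > 0$ because $E \geq 0$ on $I$ and $E'(\tau_0) \neq 0$.
\end{proof}

\section{The bottom of the spectrum}\label{s:bottom}

Fix a sub-Laplacian $\Lap$, with seminorm \eqref{eq:seminorm}. For $\xi \in \g^*$ and $\Sigma \subseteq \g^*$, define
\[
E_0(\xi) = \inf\spec\pi_\xi(\Lap), \qquad \rho(\Sigma) = \inf_{\zeta\in\Sigma}|\zeta|,
\]
where $\rho(\emptyset) = \infty$. Part \ref{en:blowup} below is the blow-up; it is the analogue for induced representations of \cite[Lemma 2.3]{CMMP}. For nilpotent groups, limits of representations have long been described in terms of orbits \cite{HN}.

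\begin{proposition}\label{prop:bottom}
Let $\xi \in \g^*$ and $\Omega = \Omega(\xi)$. Then:
\begin{enumerate}[label=(\roman*)]
\item\label{en:lower} $E_0(\xi) \geq \rho(\Omega)^2$;
\item\label{en:blowup} $R^{-2}E_0(R\xi) \to \rho(\Omega)^2$ as $R \to \infty$;
\item\label{en:ess} the essential spectrum of $\pi_\xi(\Lap)$ is contained in $[\rho(\partial\Omega)^2,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lie{p}$ be a Pukanszky polarisation at $\xi$. The representation $\pi_\xi$ acts by left translation on functions $\phi$ on $G$ such that
\[
\phi(g\exp Y) = e^{-i\xi(Y)+\delta(Y)}\phi(g) \qquad\forall g \in G \quad \forall Y \in \Lie{p}.
\]
Here $\delta$ is a \emph{real} linear form on $\Lie{p}$, chosen so that $|\phi|^2$ is a density on $G/\exp\Lie{p}$. The smooth functions of this kind with compact support modulo $\exp\Lie{p}$ form a core for $\pi_\xi(\Lap)$.

\ref{en:lower}.
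Take $\phi$ in this core and $g \in G$, and write $\xi_g = \Ad^*(g)\xi$ and $\Lie{p}_g = \Ad(g)\Lie{p}$. If $X = \Ad(g)Y$ with $Y \in \Lie{p}$, then $d\pi_\xi(X)\phi(g) = (i\xi(Y)-\delta(Y))\phi(g)$. Hence
\begin{equation}\label{eq:pointwise}
|d\pi_\xi(X)\phi(g)| \geq |\xi_g(X)| \, |\phi(g)| \qquad\forall X \in \Lie{p}_g .
\end{equation}
By \ref{O2}, the affine space $\xi_g + \Lie{p}_g^\perp$ lies in $\Omega$. Let $a \in \R^k$ be the point nearest to the origin in its image under $\zeta \mapsto (\zeta(X_j))_j$. Then $|a| \geq \rho(\Omega)$, and $a$ is orthogonal to the image of $\Lie{p}_g^\perp$. So $X = \sum_j a_jX_j$ belongs to $\Lie{p}_g$, and $\xi_g(X) = |a|^2$. From \eqref{eq:pointwise} and the Cauchy--Schwarz inequality,
\[
\sum_{j=1}^k |d\pi_\xi(X_j)\phi(g)|^2 \geq |a|^2|\phi(g)|^2 \geq \rho(\Omega)^2|\phi(g)|^2 .
\]
Integration over $G/\exp\Lie{p}$ gives $\langle\pi_\xi(\Lap)\phi,\phi\rangle \geq \rho(\Omega)^2\|\phi\|^2$.

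\ref{en:blowup}.
By part \ref{en:lower}, $E_0(R\xi) \geq R^2\rho(\Omega)^2$. As $\xi$ may be replaced by any point of $\Omega$, it is enough to show that $\limsup R^{-2}E_0(R\xi) \leq |\xi|^2$.

Let $\Lie{v}$ be a linear complement of $\Lie{p}$ in $\g$, of dimension $m$. The map $V \mapsto \exp V \exp\Lie{p}$ is a chart of $G/\exp\Lie{p}$ near $V=0$. Fix a nonzero $f \in C_c^\infty(\Lie{v})$. For large $R$, define a vector $\phi_R$ in the space of $\pi_{R\xi}$, supported in this chart, by
\[
\phi_R(\exp V\exp Y) = R^{m/4} f(R^{1/2}V) \, e^{-iR\xi(V+Y)+\delta(Y)} .
\]
A change of variables shows that $\|\phi_R\|$ has a positive limit as $R \to \infty$. For $X \in \g$, write
\[
\exp(-tX)\exp V = \exp V(t) \exp Y(t), \qquad V(0) = V, \quad Y(0)=0.
\]
By the Baker--Campbell--Hausdorff formula, $V'(0)+Y'(0) = -X + O(\|V\|)$, and $\|V\| = O(R^{-1/2})$ on the support of $\phi_R$. When we differentiate at $t=0$, the exponential therefore gives a factor $iR\xi(X) + O(R^{1/2})$, while the derivative of $f(R^{1/2}V(t))$ gives a term of norm $O(R^{1/2})$. Thus
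\[
\|R^{-1} d\pi_{R\xi}(X)\phi_R - i\xi(X)\phi_R\| = O(R^{-1/2}).
\]
It follows that $R^{-2}\sum_j\|d\pi_{R\xi}(X_j)\phi_R\|^2 / \|\phi_R\|^2 \to |\xi|^2$, as required.

\ref{en:ess}.
Since $G$ is of type I, the $C^*$-algebra $\pi_\xi(C^*(G))$ contains the compact operators. An irreducible representation of the quotient by them is weakly contained in $\pi_\xi$ and has a strictly larger kernel. By \ref{O3}, it is equivalent to $\pi_\zeta$ for some $\zeta \in \partial\Omega$. By part \ref{en:lower}, the essential norm of $\pi_\xi(h_1)$ is therefore at most
\[
\sup_{\zeta\in\partial\Omega}\|\pi_\zeta(h_1)\| = \sup_{\zeta\in\partial\Omega} e^{-E_0(\zeta)} \leq e^{-\rho(\partial\Omega)^2}. \qedhere
\]
\end{proof}

We can now give a criterion for holomorphic type that involves only distances in $\g^*$.

\begin{proposition}\label{prop:criterion}
Let $\nu$ be admissible for $\ell$, and $\Omega = \Omega(\ell)$. Suppose that, for some $\sigma \in \R$,
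\begin{equation}\label{eq:criterion}
\rho(\Omega) + 2|\sigma\nu| < \rho(\partial\Omega) \qquad\text{and}\qquad \rho(\Omega+\sigma\nu) \neq \rho(\Omega).
\end{equation}
Then $\Lap$ is of holomorphic $L^p$-type for all $p \neq 2$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:bottom}\ref{en:blowup}, we may fix $R$ so large that
\begin{equation}\label{eq:largeR}
E_0(R\ell)^{1/2} + 2R|\sigma\nu| < R\rho(\partial\Omega), \qquad E_0(R\ell+R\sigma\nu) \neq E_0(R\ell).
\end{equation}
Put $E(\tau) = E_0(R\ell+\tau\nu)$. By \eqref{eq:twist}, passing from $R\ell$ to $R\ell+\tau\nu$ adds the constant $i\tau\nu(X_j)$ to $d\pi_{R\ell}(X_j)$. Hence $E^{1/2}$ is Lipschitz with constant $|\nu|$. For $\tau$ between $0$ and $R\sigma$, this gives
\[
E(\tau)^{1/2} \leq E(0)^{1/2} + R|\sigma\nu| < R\rho(\partial\Omega) - R|\sigma\nu| \leq \rho(R\,\partial\Omega+\tau\nu).
\]
By Proposition \ref{prop:bottom}\ref{en:ess}, $E(\tau)$ lies below the essential spectrum of $\pi_{R\ell+\tau\nu}(\Lap)$, so it is an isolated eigenvalue of finite multiplicity. It is not constant, by \eqref{eq:largeR}, and Proposition \ref{prop:eigenvalue} applies to $R\ell$.
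\end{proof}

\section{Products with the real line}\label{s:product}

On $G \times \R$, a shear lets us measure distances in $\g^*$ from any point we like rather than from the origin. The criterion is then almost immediate.

\begin{proof}[Proof of Theorem \ref{thm:product}]
Assume \ref{en:nonsym}. By Theorem \ref{thm:poguntke} and Lemmas \ref{lem:boidol} and \ref{lem:admissible}, there are a Boidol point $\ell \in \g^*$ and an admissible form $\nu$ for it. Let $Y_1,\dots,Y_d$ be any basis of $\g$, and $T$ be the generator of $\R$. Consider the Laplacian
\[
\Lap = -T^2 - \sum_{j=1}^d (Y_j - \ell(Y_j)T)^2
\]
on $G \times \R$. The orbit of $(\ell,1)$ is $\tilde\Omega = \Omega \times \{1\}$, where $\Omega = \Omega(\ell)$, and $\tilde\nu = (\nu,0)$ is admissible for $(\ell,1)$. If $\g^*$ is given the Euclidean distance with coordinates $Y_1,\dots,Y_d$, then $|(\zeta,1)|^2 = 1+\dist(\zeta,\ell)^2$. Hence
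\[
\rho(\tilde\Omega+\sigma\tilde\nu)^2 = 1 + \dist(\ell-\sigma\nu,\Omega)^2, \qquad \rho(\partial\tilde\Omega)^2 = 1+\dist(\ell,\partial\Omega)^2 .
\]
By \ref{O1}, $\dist(\ell,\partial\Omega) > 0$. Further, $\nu$ is not tangent to $\Omega$ at $\ell$, because it does not vanish on $\g(\ell)$, and so $\dist(\ell-\sigma\nu,\Omega) > 0$ for small $\sigma \neq 0$. Thus \eqref{eq:criterion} holds for small $\sigma \neq 0$, and \ref{en:allp} follows.

Clearly \ref{en:allp} implies \ref{en:somep}. That \ref{en:somep} implies \ref{en:nonsym} is known \cite{LM}; we recall the reason. If $L^1(G)$ is symmetric, then so is $L^1(G\times\R)$, by Theorem \ref{thm:poguntke} and Lemma \ref{lem:boidol}. The heat kernel $h_1$ of any sub-Laplacian then has real spectrum in this algebra. So, for all $w \in \C\setminus\R$, the function $\lambda \mapsto e^{-\lambda}/(e^{-\lambda}-w)$ has an integrable kernel, and is an $L^p$ multiplier for every $p$. Every disc centred on the real axis contains a pole of one of these functions.
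\end{proof}

\section{Orbits away from the origin}\label{s:general}

In general there is no central direction along which to shear. Instead we choose the norm on $\g^*$ so that its unit ball is a thin ellipsoid around the segment $[-\ell,\ell]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{en:open}.
Write $\Omega = \Omega(\ell)$, and let $\nu$ be admissible for $\ell$. We draw two consequences from the hypothesis that $0 \notin \overline\Omega$.

First, $\ell$ does not vanish on $\g(\ell)$. Otherwise, by \ref{O1}, $\ell = \ad^*(Y)\ell$ for some $Y \in \g$, and $e^t\ell \in \Omega$ for all $t \in \R$.

Second, $\overline\Omega$ meets $[-\ell,\ell]$ at most at the endpoints. Indeed, if $t\ell \in \overline\Omega$, then $t\overline\Omega \subseteq \overline\Omega$, so $t^j\ell \in \overline\Omega$ for all $j \geq 1$, and $|t| \geq 1$. Moreover, if $-\ell \in \overline\Omega$, then $-\overline\Omega = \overline\Omega$. In that case the orbits $\Omega$ and $-\Omega$ are both open and dense in $\overline\Omega$, so they coincide.

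As neither $\ell$ nor $\nu$ vanishes on $\g(\ell)$, there is $X \in \g(\ell)$ with $\ell(X)=1$ and $\nu(X) \neq 0$. Let $Y_1,\dots,Y_{d-1}$ be a basis of $\ker\ell$. For $\kappa>0$, consider the Laplacian
\begin{equation}\label{eq:laplacian}
\Lap_\kappa = -X^2 - \kappa^2\sum_{j=1}^{d-1} Y_j^2 ,
\end{equation}
with norm $|\cdot|_\kappa$. We claim that, for large $\kappa$,
\begin{equation}\label{eq:touch}
\{\zeta\in\overline\Omega : |\zeta|_\kappa \leq 1\} = \{\ell,-\ell\} \cap \Omega .
\end{equation}
As $\kappa \to \infty$, the compact sets on the left decrease to $\overline\Omega\cap[-\ell,\ell]$. By the second observation above, it is enough to examine them in a small fixed neighbourhood of $\ell$. There $\overline\Omega$ coincides with the submanifold $\Omega$, whose tangent space at $\ell$ annihilates $X$. So the points $\ell+v$ of $\overline\Omega$ in this neighbourhood satisfy $|v(X)| \leq C\sum_j v(Y_j)^2$, and
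\[
|\ell+v|_\kappa^2 = (1+v(X))^2 + \kappa^2\sum_j v(Y_j)^2 \geq 1 + (\kappa^2-2C)\sum_j v(Y_j)^2 .
\]
If $\kappa^2>2C$, this exceeds $1$ unless $v=0$, which proves \eqref{eq:touch}.

Fix such a $\kappa$. As $\partial\Omega$ is closed, \eqref{eq:touch} gives $\rho(\Omega) = 1 < \rho(\partial\Omega)$. Furthermore,
\[
\rho(\Omega+\sigma\nu)^2 \leq |\ell+\sigma\nu|_\kappa^2 = 1+2\sigma\nu(X)+\sigma^2|\nu|_\kappa^2 < 1
\]
for small $\sigma$ of the appropriate sign. Hence \eqref{eq:criterion} holds for $\Lap_\kappa$ and some $\sigma$. It continues to hold for all nearby Laplacians, since their norms differ from $|\cdot|_\kappa$ by factors close to $1$. Proposition \ref{prop:criterion} completes the proof.

\ref{en:generic}.
A closed orbit of a Boidol point does not contain $0$, so the argument above applies. By \eqref{eq:largeR}, there are $R > 0$ and $\tau_1 \in \R$ such that $\pi_{R\ell}(\Lap_\kappa)$ and $\pi_{R\ell+\tau_1\nu}(\Lap_\kappa)$ have different lowest eigenvalues.

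By Proposition \ref{prop:bottom}\ref{en:ess}, $\pi_{R\ell+\tau\nu}(\Lap)$ has compact resolvent for every Laplacian $\Lap$ and every $\tau$. By the min-max principle, its eigenvalues, listed in increasing order, are continuous in $\Lap$ and in $\tau$. Let $\mathcal{Z}$ be the set of Laplacians for which the lists at $\tau=0$ and $\tau=\tau_1$ agree. Then $\mathcal{Z}$ is closed, and Proposition \ref{prop:eigenvalue} applies to every Laplacian outside $\mathcal{Z}$.

It remains to see that $\mathcal{Z}$ has measure zero. Let $\Lap(s) = (1-s)\Lap_\kappa + s\Lap$, where $\Lap$ is any Laplacian. In each of the two representations, the quadratic forms of these operators have a common domain and are affine in $s$. By Rellich's theorem \cite[Theorem VII.3.9 and Remark VII.4.22]{Kato}, the eigenvalues in each representation are given by a sequence of functions analytic on $[0,1]$. At $s=0$, one function in one of the two sequences differs from all functions in the other. It therefore meets them at only countably many values of $s$. So $\mathcal{Z}$ intersects each ray from $\Lap_\kappa$ in a countable set, and we conclude by using polar coordinates.
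\end{proof}

\section{Iwasawa groups}\label{s:iwasawa}

Let $G = AN$ be the Iwasawa group of a noncompact simple Lie group. Then $\g = \Lie{a}\oplus\Lie{n}$, where $\Lie{n}$ is the sum of the root spaces $\g_\gamma$ over the positive restricted roots $\gamma$, and $\dim\Lie{a}$ is the real rank.

\begin{proof}[Proof of Theorem \ref{thm:iwasawa}]
Take $H \in \Lie{a}$ on which all positive roots are positive. For any $\xi \in \g^*$, the forms $\xi\circ e^{-t\ad H}$ converge, as $t\to\infty$, to a form that vanishes on $\Lie{n} = [\g,\g]$, which is a fixed point of the coadjoint action. Hence every closed orbit is a single point. By Lemma \ref{lem:boidol}, a fixed point is not a Boidol point.

The restricted root system is irreducible, so there are simple roots $\alpha$ and $\beta$ with negative inner product. Then $[\g_\alpha,\g_\beta] \neq 0$, by the representation theory of $\Lie{sl}_2$. Since $\dim\Lie{a} \geq 3$, we can choose $B, Z \in \Lie{a}$ such that
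\[
\alpha(B) = 1, \qquad \beta(B) = -1, \qquad \alpha(Z)=\beta(Z)=0, \qquad Z \neq 0.
\]
Let $\ell \in \g^*$ vanish on all root spaces other than $\g_{\alpha+\beta}$, but not on $[\g_\alpha,\g_\beta]$, and satisfy $\ell(Z)=1$.

As $(\alpha+\beta)(B)=0$, we have $B \in \g(\ell)$. Moreover $\g_\alpha \not\subseteq \g(\ell)$, so $\ad B$ has the eigenvalue $1$ on $\g/\g(\ell)$. By Lemma \ref{lem:boidol}, $\ell$ is a Boidol point.

Let $\Lie{i}$ be the sum of the root spaces $\g_\gamma$ with $\gamma$ positive and outside the span of $\alpha$ and $\beta$. This is an ideal of $\g$, on which $\ell$ vanishes, and $Z$ is central modulo $\Lie{i}$. Hence $\zeta(Z)=1$ for all $\zeta \in \Omega(\ell)$. In particular $0 \notin \overline{\Omega(\ell)}$, and Theorem \ref{thm:main}\ref{en:open} applies.
\end{proof}

\begin{remark}
The construction is explicit. For instance, let $G$ be the $6$-dimensional group of real upper triangular $3\times3$ matrices with positive diagonal, and let $e_{ij}$ be the matrix units. As above, its closed orbits are points. The form $\ell(Y) = Y_{13} + \trace Y$ is a Boidol point, with $B = e_{22}$, and every point of its orbit takes the value $3$ at the identity matrix. By Lemma \ref{lem:admissible}, we may take $X = e_{22}$ in \eqref{eq:laplacian}. So, for large $\kappa$, the Laplacian formed from the vector fields
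\[
e_{22}, \quad \kappa e_{12}, \quad \kappa e_{23}, \quad \kappa(e_{11}-e_{22}), \quad \kappa(e_{33}-e_{22}), \quad \kappa(e_{13}-e_{22})
\]
is of holomorphic $L^p$-type for all $p \neq 2$.
\end{remark}

\begin{remark}\label{rem:open}
Two questions are not answered here. The first is whether, in the presence of a closed Boidol orbit, \emph{every} sub-Laplacian is of holomorphic $L^p$-type, as it is under the hypothesis of Theorem \ref{thm:HLM}. The second is whether the factor $\R$ can be removed from Theorem \ref{thm:product}. By Theorem \ref{thm:main}, this concerns only groups in which the orbit of every Boidol point accumulates at the origin, such as the Iwasawa group of $\mathrm{SL}_3(\R)$. For such a point $\ell$, the representation $\pi_\ell$ weakly contains the trivial one. The essential spectrum of $\pi_\ell(\Lap)$ then begins at $0$, and our method of isolating an eigenvalue does not apply.
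\end{remark}

\begin{thebibliography}{99}

\bibitem{Alex} G. Alexopoulos, `Spectral multipliers on Lie groups of polynomial growth', \emph{Proc. Amer. Math. Soc.} \textbf{120} (1994), 973--979.

\bibitem{Ber} P. Bernat, N. Conze, M. Duflo, M. L\'evy-Nahas, M. Ra\"\i s, P. Renouard and M. Vergne, \emph{Repr\'esentations des groupes de Lie r\'esolubles.} Dunod, Paris, 1972.

\bibitem{Boi} J. Boidol, `$*$-regularity of exponential Lie groups', \emph{Invent. Math.} \textbf{56} (1980), 231--238.

\bibitem{CM} M. Christ and D. M\"uller, `On $L^p$ spectral multipliers for a solvable Lie group', \emph{Geom. Funct. Anal.} \textbf{6} (1996), 860--876.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Transference Methods in Analysis.} CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., Providence, 1977.

\bibitem{CGHM} M. Cowling, S. Giulini, A. Hulanicki and G. Mauceri, `Spectral multipliers for a distinguished Laplacian on certain groups of exponential growth', \emph{Studia Math.} \textbf{111} (1994), 103--121.

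\bibitem{CMMP} M. G. Cowling, A. Martini, D. M\"uller and J. Parcet, `The Hausdorff--Young inequality on Lie groups', \emph{Math. Ann.} \textbf{375} (2019), 93--131.

\bibitem{Heb} W. Hebisch, `The subalgebra of $L^1(AN)$ generated by the Laplacian', \emph{Proc. Amer. Math. Soc.} \textbf{117} (1993), 547--549.

\bibitem{HLM} W. Hebisch, J. Ludwig and D. M\"uller, `Sub-Laplacians of holomorphic $L^p$-type on exponential solvable groups', \emph{J. London Math. Soc. (2)} \textbf{72} (2005), 364--390.

\bibitem{HN} B. Helffer and J. Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs.} Birkh\"auser, Boston, 1985.

\bibitem{Herz} C. Herz, `The theory of $p$-spaces with an application to convolution operators', \emph{Trans. Amer. Math. Soc.} \textbf{154} (1971), 69--82.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators.} Second edition, Springer, Berlin, 1976.

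\bibitem{KST} C. E. Kenig, R. J. Stanton and P. A. Tomas, `Divergence of eigenfunction expansions', \emph{J. Funct. Anal.} \textbf{46} (1982), 28--44.

\bibitem{LL} H. Leptin and J. Ludwig, \emph{Unitary Representation Theory of Exponential Lie Groups.} De Gruyter, Berlin, 1994.

\bibitem{LM} J. Ludwig and D. M\"uller, `Sub-Laplacians of holomorphic $L^p$-type on rank one $AN$-groups and related solvable groups', \emph{J. Funct. Anal.} \textbf{170} (2000), 366--427.

\bibitem{LMS} J. Ludwig, D. M\"uller and S. Souaifi, `Holomorphic $L^p$-type for sub-Laplacians on connected Lie groups', \emph{J. Funct. Anal.} \textbf{255} (2008), 1297--1338.

\bibitem{MM} A. Martini and D. M\"uller, `Spectral multipliers on $2$-step groups: topological versus homogeneous dimension', \emph{Geom. Funct. Anal.} \textbf{26} (2016), 680--702.

\bibitem{Pog} D. Poguntke, `Algebraically irreducible representations of $L^1$-algebras of exponential Lie groups', \emph{Duke Math. J.} \textbf{50} (1983), 1077--1106.

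\bibitem{Pou} N. S. Poulsen, `On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups', \emph{J. Funct. Anal.} \textbf{9} (1972), 87--120.

\bibitem{Rob} D. W. Robinson, \emph{Elliptic Operators and Lie Groups.} Oxford University Press, Oxford, 1991.

\bibitem{Thr} `Sharp spectral multiplier thresholds on two-step stratified Lie groups', preprint (2026), arXiv:2612.37612.

\end{thebibliography}

\end{document}
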